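\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}

\title{\bf A Linear Coupling for the Harnack Inequality of
Stochastic Fast-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Harnack inequality and the strong Feller
property obtained by Liu and Wang for stochastic fast-diffusion equations.
Our coupling drift is linear with a bounded coefficient, so no singular
equation and no coupling time occur, and only one of the two coupled
processes needs a moment estimate. The resulting bound has one term fewer
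and smaller constants. The original statement needs two corrections,
concerning negative linear drifts and random coefficients. We make them, and
show by examples that the statement is false without them.
\end{abstract}

\section{Introduction}

Wang's dimension-free Harnack inequality \cite{W97} was proved for stochastic
porous media equations in \cite{W07}, and for stochastic fast-diffusion
equations by Liu and Wang \cite[Theorem 1.1]{LW}; see
\cite[Theorem 2.3.1]{W13} for an abstract version. The proofs known to us use
the coupling of \cite{ATW,W07}, in which one solution $Y$ is pushed onto
another solution $X$ by a drift proportional to
$(X-Y)/\|X-Y\|_H^{\varepsilon}$. One must solve this singular equation
(\cite[Theorem A.2]{W07}) and bound the coupling time. In the fast-diffusion
case one must also estimate exponential moments of both $X$ and $Y$. The
purpose of this paper is to dispense with the singular equation, the coupling
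time and the moment estimate for $Y$.

We work in the setting of \cite{LW}. On a separable probability space
$(E,\mathcal M,\m)$, let $-L$ be a self-adjoint operator in $L^2(\m)$ with
discrete spectrum contained in $(0,\infty)$. The state space $H$ is the
completion of $L^2(\m)$ for the norm $\|x\|_H:=\|(-L)^{-1/2}x\|_2$. Given a
cylindrical Brownian motion $W$ on $L^2(\m)$, consider
\begin{equation}\label{eq}
\dd X_t=\{L\Psi(t,X_t)+\gamma_tX_t\}\dd t+Q_t\dd W_t .
\end{equation}
Here $\gamma$ is a locally bounded measurable real function. The continuous
functions $\Psi(t,\cdot):\R\to\R$ and the injective operators
$Q_t:L^2(\m)\to H$ may be random, and are progressively measurable. For a
fixed $r\in(0,1)$ they satisfy
\begin{equation}\label{A}
\begin{gathered}
\|Q_t\|_{HS}^2\le q_t,\qquad |\Psi(t,s)|\le\eta_t(1+|s|^r),\\
2\big(\Psi(t,s_1)-\Psi(t,s_2)\big)(s_1-s_2)
\ge\delta_t|s_1-s_2|^2(|s_1|\vee|s_2|)^{r-1}.
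\end{gathered}
\end{equation}
The functions $q,\eta,\delta$ are deterministic, positive and measurable; $q$
is locally integrable and $\eta,\delta,1/\delta$ are locally bounded. Put
$\|x\|_{Q_t}:=\|Q_t^{-1}x\|_2$ on the range of $Q_t$, and
$\|x\|_{Q_t}:=\infty$ elsewhere. The non-degeneracy assumption is that
\begin{equation}\label{B}
\xi_t\|x\|_{Q_t}^\sigma\le\|x\|_{r+1}^2\|x\|_H^{\sigma-2},
\qquad x\in L^{r+1}(\m)\cap H,\ t\ge0,
\end{equation}
for a constant $\sigma\ge\frac4{1+r}$ and a continuous function $\xi>0$. Note
that $\sigma>2$.

Write $X_t(x)$ for the solution of \eqref{eq} starting at $x\in H$, and
$P_tF(x):=\E F(X_t(x))$ for bounded measurable $F$. Set
\begin{gather*}
\Gamma_t:=\int_0^t\gamma_s\dd s,\qquad
\theta_t:=q_t+2^{\frac{r+2}r}\eta_t^{\frac{r+1}r}\delta_t^{-\frac1r},\qquad
g_t:=(\delta_t\xi_t)^{\frac1\sigma}\e^{-\Gamma_t},\\
G_T:=\int_0^Tg_t\dd t,\qquad
a_t:=\min_{s\in[0,t]}\e^{-2\int_s^t(\gamma_v+q_v)\dd v},\qquad
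\lambda_T^*:=\frac12\inf_{t\in[0,T]}a_t\delta_t>0 .
\end{gather*}

\begin{thm}\label{T}
Assume \eqref{A} and \eqref{B}, and let $(\Psi,Q)$ be non-random or, more
generally, independent of $W$. Then $P_T$ is strong Feller for every $T>0$.
Moreover, for all $\lambda\in(0,\lambda_T^*]$, $p>1$, $x,y\in H$ and bounded
measurable $F\ge0$,
\begin{equation}\label{H}
\begin{split}
(P_TF)^p(y)\le P_TF^p(x)\exp\bigg[
&\frac{p-1}4\Big(\frac12\int_0^T\theta_t\dd t+\lambda T
+\|x\|_H^2+\|y\|_H^2\Big)\\
&+\lambda^{\frac{2-\sigma}2}
\frac{[2(p+1)]^{\sigma/2}}{(p-1)^{\sigma-1}G_T^\sigma}\|x-y\|_H^\sigma\bigg].
\end{split}
\end{equation}
\end{thm}

\paragraph{Remark.}
(1) The inequality stated in \cite[Theorem 1.1]{LW} is
\begin{equation}\label{LW}
\begin{split}
\frac{(P_TF)^p(y)}{P_TF^p(x)}\le\exp\bigg[
&\frac{p-1}4\Big(2\int_0^T\theta_t\dd t+\lambda_TT+\|x\|_H^2+\|y\|_H^2\Big)\\
&+\frac{(p-1)(\sigma+2)^2\int_0^Tg_t^2\dd t}{4\sigma^2G_T^2}\|x-y\|_H^2\\
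&+\lambda_T^{\frac{2-\sigma}2}\Big(\frac{\sigma+2}\sigma\Big)^{\sigma+1}
\frac{[2p(p+1)]^{\sigma/2}}{4(p-1)^{\sigma-1}G_T^\sigma}\|x-y\|_H^\sigma\bigg],
\end{split}
\end{equation}
where $\lambda_T:=\frac12\e^{-k_T}\inf_{[0,T]}\delta$ and
$k_t:=\int_0^t(2\gamma_s+2q_s+1)\dd s$. Since $(1+2/\sigma)^{\sigma/2}\ge2$,
it follows term by term from \eqref{H} whenever $\lambda_T\le\lambda_T^*$,
and its second line is then superfluous. This is the case if
\begin{equation}\label{k}
0\le k_t\le k_T,\qquad t\in[0,T],
\end{equation}
because then $a_t\ge\min_{s\le t}\e^{k_s-k_t}\ge\e^{-k_T}$. Condition
\eqref{k} holds, for instance, when $\gamma+q\ge-\frac12$. It is not stated
in \cite{LW}, but it is used in the proof of Lemma 2.2 there.

For \emph{arbitrary} $\gamma$, Theorem \ref{T} gives \eqref{LW} with the
integrand of $k_T$ replaced by its positive part. Some correction is needed:
for every constant $\gamma<-\frac12$ there are time-dependent coefficients
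for which \eqref{LW} fails (Example \ref{E1}). We do not know whether the
uncorrected constant remains valid for time-independent coefficients.

(2) Independence of $(\Psi,Q)$ and $W$ is not stated in \cite{LW} either. The
proof there, like ours, identifies the law of a solution after a Girsanov
transformation, and this step is not valid for general coefficients depending
on $W$. For such coefficients \eqref{LW} can fail (Example \ref{E2}).

(3) Linear coupling drifts, with a coefficient that blows up at time $T$,
were used by Wang \cite{W11} for equations with multiplicative noise; see
also \cite{AC}. Approximate couplings tested against Lipschitz functions
appear, for example, in \cite{W15}. From \cite{LW} we keep the Girsanov
scheme, the argument of Lemma \ref{L1} and the H\"older inequality in
\eqref{hol}. What we add is that, for a linear drift, the single estimate
\eqref{key} controls the final distance, the Girsanov shift and, through
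\eqref{one}, the size of $Y$.

\medskip
Section 2 contains the proof of Theorem \ref{T}. The two examples, which the
proof does not use, are in Section 3.

\section{Proof of Theorem \ref{T}}

The exponent in \eqref{H} is deterministic. By conditioning on $(\Psi,Q)$ and
Jensen's inequality, it is therefore enough to prove \eqref{H} for non-random
coefficients.

We use the following standard facts of the variational theory. Equation
\eqref{eq} has a unique solution for each initial point, also when a
progressively measurable term $f\in L^2([0,T]\times\Omega;H)$ is added to the
drift \cite[Theorems 2.1 and 3.9]{RRW}; such a term only contributes
$\|f_t\|_H^2$ to the integrable processes allowed in the coercivity and
growth conditions. The solution is continuous in $H$ and satisfies
$\E\sup_{t\le T}\|X_t\|_H^2+\E\int_0^T\|X_t\|_{r+1}^{r+1}\dd t<\infty$.
It\^o's formula for $\|\cdot\|_H^2$ applies to such solutions and to their
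differences, the pairing of $L\Psi(t,v)$ with $w$ being $-\m(\Psi(t,v)w)$
\cite[Theorem A.2]{RRW}. Finally, pathwise uniqueness for \eqref{eq} implies
uniqueness in law \cite{RSZ}.

Fix $T,\lambda,x,y$ as in the theorem and let $X_t:=X_t(y)$.

\begin{lem}\label{L1}
$\displaystyle\E\exp\Big[\lambda\int_0^T\|X_t\|_{r+1}^{r+1}\dd t\Big]
\le\exp\Big[\int_0^T\theta_t\dd t+\|y\|_H^2\Big].$
\end{lem}

\begin{proof}
Using \eqref{A}, and distinguishing whether or not
$|s|^r\ge4\eta_t/\delta_t$, we get
\[
2\Psi(t,s)s\ge\delta_t|s|^{r+1}-2\eta_t|s|
\ge\tfrac12\delta_t|s|^{r+1}-(\theta_t-q_t).
\]
Since $a_t=w_t/\max_{s\le t}w_s$ with
$w_t:=\e^{-2\int_0^t(\gamma_s+q_s)\dd s}$, we have $a_t\le a_0=1$ and
$\dd a_t\le-2(\gamma_t+q_t)a_t\dd t$. So It\^o's formula gives
\[
\dd\big(a_t\|X_t\|_H^2\big)\le
\big\{\theta_t-\lambda\|X_t\|_{r+1}^{r+1}-2q_ta_t\|X_t\|_H^2\big\}\dd t+\dd N_t,
\]
where $N_t:=2\int_0^ta_s\langle X_s,Q_s\dd W_s\rangle_H$ satisfies
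$\dd\langle N\rangle_t\le4q_ta_t\|X_t\|_H^2\dd t$. Hence
\[
\lambda\int_0^T\|X_t\|_{r+1}^{r+1}\dd t
\le\int_0^T\theta_t\dd t+\|y\|_H^2+N_T-\tfrac12\langle N\rangle_T,
\]
and the lemma follows from $\E\,\e^{N_T-\langle N\rangle_T/2}\le1$.
\end{proof}

We now define the coupling. For $\varepsilon>0$ put
$\phi_t:=\varepsilon+\int_t^Tg_s\dd s$. As $g/\phi$ is bounded on $[0,T]$,
the facts recalled above provide a solution of
\begin{equation}\label{Y}
\dd Y_t=\Big\{L\Psi(t,Y_t)+\gamma_tY_t+\frac{g_t}{\phi_t}(X_t-Y_t)\Big\}\dd t
+Q_t\dd W_t,\qquad Y_0=x.
\end{equation}
Let $Z_t:=X_t-Y_t$ and $\zeta_t:=g_t\phi_t^{-1}Q_t^{-1}Z_t$. By \eqref{B},
$\zeta$ is defined $\dd t\times\PP$-a.e. It is progressively measurable,
since $Q_t^{-1}=\lim_n(Q_t^*Q_t+\frac1n)^{-1}Q_t^*$ on the range of $Q_t$.
Write $A:=\int_0^T\|\zeta_t\|_2^2\dd t$.

\begin{lem}\label{L2}
Almost surely, $\|Z_T\|_H\le\varepsilon\,\e^{\Gamma_T}\|x-y\|_H/G_T$. For
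every $\kappa>0$,
\[
\log\E\,\e^{\kappa A}\le
\frac12\Big(\frac12\int_0^T\theta_t\dd t+\lambda T+\|x\|_H^2+\|y\|_H^2\Big)
+2\lambda\Big(\frac{2\kappa}\lambda\Big)^{\frac\sigma2}
\frac{\|x-y\|_H^\sigma}{G_T^\sigma}.
\]
\end{lem}

\begin{proof}
Let $M_t:=|X_t|\vee|Y_t|$ and $D_t:=\m(Z_t^2M_t^{r-1})$, the integrand being
$0$ where $M_t=0$. Since the noise cancels in $Z$ and $g=-\phi'$, \eqref{A}
gives
\[
\dd\|Z_t\|_H^2\le
\big\{-\delta_tD_t+2(\gamma_t+\phi_t'/\phi_t)\|Z_t\|_H^2\big\}\dd t .
\]
With $u_t:=\e^{-\Gamma_t}\phi_t^{-1}\|Z_t\|_H$ and
$b_t:=\delta_t\e^{-2\Gamma_t}\phi_t^{-2}$, this integrates to
\begin{equation}\label{key}
u_t^2+\int_0^tb_sD_s\dd s\le u_0^2=\frac{\|x-y\|_H^2}{\phi_0^2},
\qquad t\in[0,T].
\end{equation}
As $\phi_T=\varepsilon$ and $\phi_0\ge G_T$, the first assertion follows.
As $\phi_0^2b_t\ge\delta_t\e^{-2\Gamma_t}\ge\delta_ta_t\ge2\lambda$, we also
obtain
\begin{equation}\label{D}
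2\lambda\int_0^TD_t\dd t\le\|x-y\|_H^2 .
\end{equation}

Next we eliminate $Y$. From $|X_t|\le M_t\le|X_t|+|Z_t|$ and $r<1$,
\begin{equation}\label{one}
M_t^{r+1}\le2(X_t^2+Z_t^2)M_t^{r-1}\le2|X_t|^{r+1}+2Z_t^2M_t^{r-1}.
\end{equation}
Thus $\m(M_t^{r+1})\le4S_t$, where $S_t:=\frac12(\|X_t\|_{r+1}^{r+1}+D_t)$.
With $\nu:=\frac{1-r}{1+r}<1$, H\"older's inequality yields
\begin{equation}\label{hol}
\|Z_t\|_{r+1}^2\le D_t\,\m(M_t^{r+1})^\nu\le4D_tS_t^\nu .
\end{equation}
By \eqref{B}, the definition of $g_t$ and \eqref{key}, it follows that
\[
\|\zeta_t\|_2^\sigma\le b_tu_t^{\sigma-2}\|Z_t\|_{r+1}^2
\le4u_0^{\sigma-2}b_tD_t\,S_t^\nu .
\]
The condition $\sigma\ge\frac4{1+r}$ means that $2(1+\nu)/\sigma\le1$, so
$(vS^\nu)^{2/\sigma}\le\max\{1,S,v\}$ for all $v,S\ge0$. Therefore
\[
\frac{2\kappa}\lambda\|\zeta_t\|_2^2\le
1+S_t+4\Big(\frac{2\kappa}\lambda\Big)^{\frac\sigma2}u_0^{\sigma-2}b_tD_t .
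\]
Multiply by $\lambda/2$ and integrate, using \eqref{key} and \eqref{D}:
\[
\kappa A\le\frac{\lambda T}2+\frac\lambda4\int_0^T\|X_t\|_{r+1}^{r+1}\dd t
+\frac{\|x-y\|_H^2}8
+2\lambda\Big(\frac{2\kappa}\lambda\Big)^{\frac\sigma2}u_0^\sigma .
\]
Only the integral on the right is random. By Lemma \ref{L1} and Jensen's
inequality, it contributes at most
$\frac14(\int_0^T\theta_t\dd t+\|y\|_H^2)$ to $\log\E\,\e^{\kappa A}$. It
remains to use $\|x-y\|_H^2\le2\|x\|_H^2+2\|y\|_H^2$ and
$u_0\le\|x-y\|_H/G_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $I:=\int_0^T\langle\zeta_t,\dd W_t\rangle$ and $R:=\e^{-I-A/2}$. Lemma
\ref{L2} contains Novikov's condition, so
$\tilde W_t:=W_t+\int_0^t\zeta_s\dd s$ is a cylindrical Brownian motion under
the probability measure $R\PP$. Equation \eqref{Y} is \eqref{eq} driven by
$\tilde W$, whence $\E[RF^p(Y_T)]=P_TF^p(x)$. Put $s:=1/(p-1)$ and
$\kappa:=2s^2+s=(p+1)/(p-1)^2$. Then
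$R^{-s}=(\e^{2sI-2s^2A})^{1/2}(\e^{\kappa A})^{1/2}$ and
$\E\,\e^{2sI-2s^2A}\le1$. By the H\"older and Cauchy--Schwarz inequalities,
\[
\big(\E F(Y_T)\big)^p\le\E[RF^p(Y_T)]\,(\E R^{-s})^{p-1}
\le P_TF^p(x)\,\big(\E\,\e^{\kappa A}\big)^{\frac{p-1}2}.
\]
By Lemma \ref{L2}, this is at most the right-hand side of \eqref{H}, for
every $\varepsilon$. If $F$ is Lipschitz, the same lemma shows that
$\E F(Y_T)\to\E F(X_T)=P_TF(y)$ as $\varepsilon\to0$, which proves \eqref{H}.
A general $F\ge0$ is a limit of bounded Lipschitz functions $F_n\ge0$ in
$L^p(\mu)$, where $\mu$ is the sum of the laws of $X_T(x)$ and $X_T(y)$. So
\eqref{H} holds for it too.

Finally, let $0\le F\le1$. Letting first $y\to x$ and then $p\downarrow1$ in
\eqref{H} gives $\limsup_{y\to x}P_TF(y)\le P_TF(x)$. The same holds for
$1-F$, so $P_TF$ is continuous. Hence $P_T$ is strong Feller.
\end{proof}

\section{Examples}

This section justifies the two corrections described in the Remark. Let $E$
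be a single point, so that $H=\R$, $W$ is a real Brownian motion,
$L=-\Lambda$ for a number $\Lambda>0$, and $\|x\|_H^2=x^2/\Lambda$. Take
$r\in[\frac12,1)$ and $\Psi(t,s)=\delta_ts^r$, where $s^r:=|s|^{r-1}s$. Since
\[
r|s_1-s_2|(|s_1|\vee|s_2|)^{r-1}\le|s_1^r-s_2^r|\le2|s_1-s_2|^r,
\]
conditions \eqref{A} and \eqref{B} hold with $\eta=\delta$ and $\sigma=4$ as
soon as $q_t\ge Q_t^2/\Lambda$ and $\xi_t\le Q_t^4/\Lambda$. An inequality of
the form \eqref{LW} for positive $F$ extends to $F\ge0$ by considering
$F+\frac1n$.

If $U_t(z)$ solves $\dd U_t=-c_tU_t^r\dd t+\dd N_t$, $U_0=z$, where $c\ge0$
and $N$ is a continuous martingale with $N_0=0$, then for $z\ge0$
\begin{equation}\label{U}
\begin{gathered}
|U_t(z)|\le z+2\max_{s\le t}|N_s|,\\
\big(U_t(z)-U_t(0)\big)^{1-r}\ge z^{1-r}-2(1-r)\int_0^tc_s\dd s .
\end{gathered}
\end{equation}
For the first bound, integrate from the last zero of $U$ before $t$, or from
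time $0$ if there is none. For the second, the difference is non-negative by
uniqueness, and its derivative is at least $-2c_t$ times its $r$-th power.

\begin{exa}\label{E1}
For every constant $\gamma<-\frac12$ there are non-random coefficients for
which \eqref{LW} fails.
\end{exa}

\begin{proof}
Let $\alpha:=-\gamma-\frac12$ and choose $r$ with $(1-r)|\gamma|<\alpha$.
For large $T$ take
\[
\Lambda=T^4,\quad\delta_t=\e^{-\alpha t},\quad Q_t=\e^{(\gamma-1)t},\quad
q_t=Q_t^2/\Lambda,\quad\xi_t=Q_t^4/\Lambda,
\]
and $p=2$, $x=0$, $y=T\e^{\alpha T/2}$. Then
$g_t=T^{-1}\e^{-(1+\alpha/4)t}$. As $T\to\infty$, $\int_0^T\theta_t\dd t$
stays bounded and $\lambda_T\sim\frac12\e^{\alpha T}$. So the exponent in
\eqref{LW} is
\[
O\big(T\e^{\alpha T}+T^{-4}y^2+\e^{-\alpha T}T^{-4}y^4\big)=o(y^2).
\]
On the other hand, \eqref{U} applies to $U_t:=\e^{-\gamma t}X_t$, with
$c_t=\Lambda\e^{((1-r)|\gamma|-\alpha)t}$ and $N_t=\int_0^t\e^{-s}\dd W_s$.
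Since $\langle N\rangle_T\le\frac12$ and $\int_0^Tc_t\dd t=O(T^4)$, it gives
\[
\PP(|U_T(0)|>v)\le2\e^{-v^2/4}\quad(v>0),\qquad
U_T(y)\ge U_T(0)+(1-o(1))y .
\]
For the indicator $F$ of $(\e^{\gamma T}y/2,\infty)$ we thus have
$P_TF(y)\to1$ and $P_TF^2(0)\le2\e^{-y^2/16}$. This contradicts \eqref{LW}
for large $T$.
\end{proof}

\begin{exa}\label{E2}
If $Q$ is allowed to depend on $W$, then \eqref{LW} can fail with $\gamma=0$.
\end{exa}

\begin{proof}
Take $r=\frac12$, $\Lambda=\delta_t=\xi_t=1$, and $Q_t=1$ for $t\le1$. By
\eqref{U}, $X_1(4)-X_1(0)\ge1$. For $\varepsilon\in(0,1)$ let
$T:=1+\varepsilon$ and
\[
\beta_t:=\varepsilon^{-1/2}(W_{1+\varepsilon t}-W_1),\qquad
\tau:=1\wedge\inf\{t\ge0:X_1(0)+\beta_t=0\}.
\]
Put $Q_t:=\varepsilon^{-1/2}$ on $(1,1+\varepsilon\tau]$ and $Q_t:=1$
afterwards. We may take $q_t=1/\varepsilon$ on $(1,T]$ and $q_t=1$ elsewhere.
Then $\int_0^Tq_t\dd t=2$, so \eqref{LW} would give
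$(P_TF)^2(0)\le C\,P_TF^2(4)$ with $C$ independent of $\varepsilon$.

The Brownian motion $\beta$ is independent of $(X_1(0),X_1(4))$, so for
$z=0,4$ the law $\mu_z$ of $X_1(z)+\beta_\tau$ does not depend on
$\varepsilon$. Over $[1,T]$ the noise contributes
$\beta_\tau+\sqrt\varepsilon(\beta_1-\beta_\tau)$, while by \eqref{U} the
integral of the drift tends to $0$ in probability as $\varepsilon\to0$. Hence
$X_T(z)$ converges in law to $\mu_z$, and $\mu_0(F)^2\le C\mu_4(F^2)$ for all
bounded continuous $F\ge0$. Taking $F(s)=(1-n|s|)^+$ and letting
$n\to\infty$, we find $\mu_0(\{0\})^2\le C\mu_4(\{0\})$.

But $\mu_0(\{0\})\ge\PP(\tau<1)>0$, whereas $\mu_4(\{0\})=0$. Indeed,
$X_1(4)+\beta_\tau\ge1$ on $\{\tau<1\}$, and $X_1(4)+\beta_1\ne0$ almost
surely.
\end{proof}

\end{document}
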